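\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\begin{document}
\title{Minimal affine open coverings of $\mathcal{M}_{g,n}$ for $g\le 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2\le g\le 5$ and every $n\ge1$, the least number of affine open subsets needed to cover the moduli space $\mathcal{M}_{g,n}$ of smooth pointed curves is $g$. This confirms the pointed form of Looijenga's conjecture in this range. In genus $6$ we obtain a covering by $9$ affine open subsets.
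\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Harer \cite{Harer}, the mapping class group of a surface of genus $g\ge2$ with $n$ marked points has virtual cohomological dimension $4g-5$ if $n=0$ and $4g-4+n$ if $n\ge1$. It follows that the coarse moduli space $\M_{g,n}$ cannot be covered by fewer than $g-1$ affine open subsets if $n=0$, nor by fewer than $g$ if $n\ge1$. Looijenga's conjecture predicts that both bounds are attained. The two statements were announced in \cite{Loo}, but Lemma 2.1 of that preprint does not hold, and they have since been treated as open (see \cite{RV}, \cite{AM}). For $g\le5$, Fontanari and Looijenga \cite{FL} found an affine stratification of $\M_g$ of the expected length, and Fontanari and Pascolutti \cite{FP} proved the conjecture for $n=0$.

The pointed case does not follow by pulling back the covering of \cite{FP}, because the fibres of $\M_{g,1}\to\M_g$ are complete curves. The general estimate for quasi-projective varieties \cite{RV}, applied to $\M_{g,1}$, gives a covering of $\M_{g,n}$ by $3g-1$ affine open subsets. We extend the theorem of \cite{FP} to any number of marked points.

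\begin{Theorem}\label{main}
Let $n\ge1$.
\begin{enumerate}
\item If $2\le g\le5$, then $\M_{g,n}$ is the union of $g$ affine open subsets, and of no fewer.
\item The space $\M_{6,n}$ is the union of $9$ affine open subsets.
\end{enumerate}
\end{Theorem}

Together with \cite{FP}, this settles the conjecture for all $n$ when $g\le5$. We do not reach it in any genus $g\ge6$: part (2) lowers the general estimate from $17$ to $9$, while the conjectured value is $6$.

As in \cite{FP}, the open subsets are defined by sections of ample line bundles which vanish at the boundary. In place of theta constants we use derivatives of the theta function at the vector of Riemann constants. These are adapted to the stratification of $\M_{g,1}$ by Weierstrass weight, rather than to the stratification by the first non-gap, whose strata are almost never affine \cite{AM}. Related questions on loci with a fixed Weierstrass semigroup are studied in \cite{CY}.

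\section{Notation and preliminaries}

The ground field is $\C$, we assume $g\ge2$, and subvarieties are reduced. Line bundles on moduli stacks are written additively and regarded as $\Q$-line bundles on the coarse spaces. On $\Mb_{g,1}$ we have the Hodge class $\lambda$, the cotangent class $\psi$ and the boundary class $\delta$. The class $\psi$ is nef and $\kappa=12\lambda-\delta+\psi$ is ample (see \cite{ACG}, Chapter XIV).

The \emph{gap sequence} of a smooth pointed curve $(C,p)$ is the increasing sequence $G=(\ell_1,\dots,\ell_g)$ such that the $\ell_i-1$ are the vanishing orders at $p$ of holomorphic differentials. Equivalently, the $\ell_i$ are the positive integers which are not pole orders of functions regular on $C\setminus\{p\}$. The \emph{weight} of $G$ is $\sum(\ell_i-i)$. Let $\M^G$ and $V_w$ be the loci in $\M_{g,1}$ where the gap sequence is $G$ and where the weight is $w$, respectively. No $\ell_i$ can decrease under specialization, so these loci are locally closed. We say that $G$ \emph{specializes} to $G'\ne G$ if the closure of $\M^G$ meets $\M^{G'}$.

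\begin{Remark}\label{list}
In every genus we have the sequences $(1,\dots,g-1,k)$ with $g\le k\le2g-1$, of weight $k-g$, and the hyperelliptic sequence $H_g=(1,3,\dots,2g-1)$, of weight $\binom g2$. Since the non-gaps form a semigroup, the only other possibilities for $g\le6$ are the following, where the subscript is the weight:
\begin{align*}
g=4:\quad&(1,2,4,5)_2,\ (1,2,4,7)_4;\\
g=5:\quad&(1,2,3,5,6)_2,\ (1,2,3,5,7)_3,\ (1,2,3,6,7)_4,\\
&(1,2,4,5,7)_4,\ (1,2,3,5,9)_5,\ (1,2,4,5,8)_5;\\
g=6:\quad&(1,2,3,4,6,7)_2,\ (1,2,3,4,6,8)_3,\ (1,2,3,5,6,7)_3,\\
&(1,2,3,4,6,9)_4,\ (1,2,3,4,7,8)_4,\ (1,2,3,4,7,9)_5,\\
&(1,2,3,5,6,9)_5,\ (1,2,3,4,6,11)_6,\ (1,2,3,4,8,9)_6,\\
&(1,2,3,5,6,10)_6,\ (1,2,3,5,7,9)_6,\ (1,2,4,5,7,8)_6,\\
&(1,2,3,5,7,11)_8,\ (1,2,4,5,7,10)_8,\\
&(1,2,3,6,7,11)_9,\ (1,2,4,5,8,11)_{10}.
\end{align*}
\end{Remark}

Choose a symplectic basis of $H_1(C,\Z)$, with normalized differentials $\omega=(\omega_1,\dots,\omega_g)$ and period matrix $\tau$. For $m=[\alpha,\beta]\in\{0,1\}^{2g}$ put
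\[
\theta_m(\tau,z)=\sum_{k\in\alpha/2+\Z^g}\exp\big(\pi i\,k^T\tau k+2\pi i\,k^T(z+\beta/2)\big),
\qquad \theta=\theta_0 .
\]
The $4^g$ functions $\theta_m(\tau,\cdot)$ have no common zero \cite{Igusa}. We identify $\Pic^{g-1}(C)$ with $\C^g/(\Z^g+\tau\Z^g)$ by Riemann's theorem, so that $\theta$ is an equation of the divisor $\Theta$ of effective classes. Let $e\in\C^g$ represent the class of $(g-1)p$. For a nonzero tangent vector $v$ at $p$ we put $U=\omega(v)\in\C^g$.

We use the following formula of Segal and Wilson (\cite{SW}, Proposition 8.6), for which a geometric proof is given in \cite{BV}.

\begin{Theorem}\label{sw}
Let $z\in\C^g$ represent $L\in\Pic^{g-1}(C)$, and let $a_1<\dots<a_g$ be the vanishing orders at $p$ of the sections of $L(gp)$. Then $x\mapsto\theta(\tau,z+xU)$ vanishes at $x=0$ to order exactly $\sum_i(a_i-i+1)$.
\end{Theorem}

Let $P$ be the pullback to $\M_{g,1}$ of the line bundle $\OO(\Theta)$ on the universal $\Pic^{g-1}$, under the section $(g-1)p$. Since $\OO(\Theta)$ is dual to the determinant of cohomology, filtering $\OO_C((g-1)p)$ by pole order gives
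\begin{equation}\label{classP}
P=\binom g2\psi-\lambda\qquad\text{on }\M_{g,1}.
\end{equation}
For $L=\OO_C((g-1)p)$ the $a_i$ are the numbers $2g-1-k$, where $0\le k<2g$ is a non-gap. On $V_w$ the order in Theorem \ref{sw} is therefore $g+w$:
\begin{equation}\label{defs}
\theta(\tau,e+xU)=s_w\,x^{g+w}+O(x^{g+w+1}),\qquad s_w\ne0 .
\end{equation}
Up to a constant, $s_w$ is the first nonzero derivative of the canonical section of $\OO(\Theta)$ along the invariant vector field defined by $v$. Hence it is a nowhere vanishing algebraic section of $P+(g+w)\psi$ on $V_w$.

We now compactify $\M_{g,1}$ so that $P$ extends to a nef class. By the transformation formulas for theta functions \cite{Igusa}, the functions $\varphi_m=(\theta_m/\theta)^8$ on $\Pic^{g-1}(C)$ are merely permuted when the symplectic basis is changed. They depend algebraically on $C$: if $\eta$ is the $2$-torsion point attached to $m$, then $\varphi_m$ is determined up to sign by its divisor and by the identity $\varphi_m(z)\varphi_m(z+\eta)=1$. Thus the $k$-th elementary symmetric function of the $\theta_m(\tau,e)^8$ is a section of $8kP$, for $1\le k\le4^g$. These sections have no common zero, so suitable powers of them define a morphism $\M_{g,1}\to\PP^{4^g-1}$.

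Let $X$ be the normalization of the closure of its graph in $\Mb_{g,1}\times\PP^{4^g-1}$, and let $\partial=X\setminus\M_{g,1}$. We pull back $\lambda,\psi,\kappa$ to $X$, and we extend $P$ as the appropriate rational multiple of the hyperplane class.

\begin{Remark}\label{norm}
On $X$ the class $P$ is nef and $12P+\kappa$ is ample. The expression $|s|/\max_m|\theta_m(\tau,e)|$ defines a norm on $P$ over $\M_{g,1}$, and its ratio to a continuous norm over $X$ is bounded above and below by positive constants.
\end{Remark}

Let $Z\subseteq\M_{g,1}$ be locally closed. An \emph{arc leaving $Z$} is a morphism from a germ of a smooth algebraic curve to $X$ which sends the generic point into $Z$ and the closed point outside $Z$. After a finite base change it comes from a family $(C_t,p_t)$ of stable pointed curves over a disc, with $(C_t,p_t)\in Z$ for $t\ne0$.

For $N\in\Pic(X)\otimes\Q$, a \emph{cuspidal unit of class $N$} on $Z$ is a nowhere vanishing section over $Z$ of a positive multiple of $N$ which vanishes at $t=0$ along every arc leaving $Z$. After taking suitable powers, cuspidal units of classes $N$ and $N'$ multiply to one of class $N+N'$.

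\section{The main result}

We shall divide $\M_{g,1}$ into $g$ pieces (nine if $g=6$) and place each of them inside an affine open subset. The criterion for doing so is a variant of \cite{FP}, Proposition 1.

\begin{Proposition}\label{criterion}
Let $Z\subseteq\M_{g,1}$ be locally closed. If $Z$ carries a cuspidal unit of class $aP+b\psi$ with $a\ge0$ and $b>0$, then $Z$ is contained in an affine open subset of $\M_{g,1}$.
\end{Proposition}

\begin{proof}
By \eqref{classP} we can write $12P+\kappa=c\psi+\Gamma$, where $c=6g(g-1)+1$ and $\Gamma$ is a $\Q$-Cartier divisor supported on $\partial$. For small rational $\e>0$ the class
\[
N=aP+b\psi+\e\Gamma=aP+(b-\e c)\psi+\e(12P+\kappa)
\]
is ample. On the normalization of $\overline Z$ the given unit $s$ is regular, and its divisor is supported exactly on the complement of the preimage of $Z$. The support of the pullback of $\Gamma$ lies in this complement. So, for $\e$ small, the same statements hold for $s$ regarded as a section of a multiple of $N$.

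Put $Y=\overline Z\cup\partial$, let $\mathcal I\subset\OO_Y$ be the ideal of $Y\setminus Z$, and let $\nu\colon\widetilde Y\to Y$ be the normalization. Let $\mathcal A\subseteq\nu_*\OO_{\widetilde Y}$ be the subalgebra of functions whose restriction to $Z$ lies in $\OO_Z$. The coherent sheaf $\mathcal A/\OO_Y$ is supported on $Y\setminus Z$, hence $\mathcal I^k\mathcal A\subseteq\mathcal I$ for some $k$. Extend $s$ by zero on the remaining components of $\widetilde Y$. In a local trivialization $s$ belongs to the radical of $\mathcal I\mathcal A$ in $\mathcal A$, so a power of $s$ belongs to $\mathcal I$.

By Serre vanishing, a further power lifts to a section $F$ of a multiple of $N$ on $X$. The set $\{F\ne0\}$ is affine, contains $Z$ and does not meet $\partial$.
\end{proof}

The main source of cuspidal units is the next statement, which holds in every genus.

\begin{Proposition}\label{theta}
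The section $s_w$ is a cuspidal unit of class $P+(g+w)\psi$ on $V_w$.
\end{Proposition}

\begin{proof}
Let $(C_t,p_t)$ be an arc leaving $V_w$, and choose $v$ holomorphic and nowhere zero over the disc. By Remark \ref{norm} we have to prove that
\begin{equation}\label{goal}
|s_w|\big/\max_m|\theta_m(\tau,e)|\longrightarrow0\qquad\text{as }t\to0 .
\end{equation}
If $C_0$ is smooth, then $p_0$ has weight greater than $w$, and \eqref{goal} follows from \eqref{defs}.

Assume that $C_0$ is singular. Choose the symplectic basis so that the vanishing cycles span the same rational subspace as the first $r$ of the $A$-cycles (possibly $r=0$). Write $y=(y',y'')\in\C^r\times\C^{g-r}$. The $\omega_i$ extend to sections of the relative dualizing sheaf, so $U$ is holomorphic at $t=0$. On a sector of the disc,
\[
\tau=\frac{\log t}{2\pi i}\begin{pmatrix}B&0\\0&0\end{pmatrix}+\tau_0(t),\qquad
e=\frac{\log t}{2\pi i}\begin{pmatrix}b\\0\end{pmatrix}+e_0(t),
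\]
where $B$ is integral and positive definite, $b\in\Q^r$, and $\tau_0,e_0$ are holomorphic at $0$. The first expansion is standard (see \cite{Namikawa}). Moreover, at $t=0$ the components of $\omega''$ form a basis of the holomorphic differentials on the normalization of $C_0$, and the lower right block $\tau''$ of $\tau_0(0)$ is its period matrix. The second expansion holds because a multiple of the class of $(2g-2)p_t-K_{C_t}$, which is represented by $2e$, extends to the identity component of the N\'eron model.

In the series defining $\theta(\tau,e+y)$ or $\theta_m(\tau,e)$, the term of index $k$ is $t^{q(k')}$ times a function holomorphic and nonzero at $t=0$, where
\[
q(k')=\tfrac12k'^{\,T}Bk'+k'^{\,T}b .
\]
Since $B$ and $\operatorname{Im}\tau''$ are positive definite, the terms with the least value of $q$ give the leading behaviour as $t\to0$, uniformly for $y$ in a compact set. Let $\mu$ be the minimum of $q$ on $\Z^r$, and let $\mu_0\le\mu$ be its minimum on $\frac12\Z^r$.

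We first bound the denominator in \eqref{goal}. Let $k_0\in\frac12\Z^r$ satisfy $q(k_0)=\mu_0$. By strict convexity $k_0$ is the only minimum point of $q$ in $k_0+2\Z^r$. For $c\in\frac12\Z^{g-r}$, the sum
\[
\sum_{k\in(k_0,c)+2\Z^g}\exp\big(\pi i\,k^T\tau k+2\pi i\,k^Te\big)
\]
is a linear combination of the $\theta_m(\tau,e)$ with constant coefficients. Divided by $t^{\mu_0}$, it tends to a nonzero constant times
\[
\sum_{k\in c+2\Z^{g-r}}\exp\big(\pi i\,k^T\tau''k+2\pi i\,k^Tz_0\big),
\]
where $z_0$ does not depend on $c$. Every theta function with characteristic at $(\tau'',z_0)$ is a linear combination of these last sums, so they do not all vanish. Therefore
\[
\max_m|\theta_m(\tau,e)|\ge\text{const}\cdot|t|^{\mu_0}.
\]

On the other hand $\theta(\tau,e+y)=O(|t|^\mu)$, so $s_w=O(|t|^\mu)$ by Cauchy's estimates. This proves \eqref{goal} if $\mu_0<\mu$.

Suppose that $\mu_0=\mu$. Then $q$ has a single minimum point in $\Z^r$, since the midpoint of two of them would give a smaller value. Hence, locally uniformly in $y$,
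\begin{equation}\label{limit}
t^{-\mu}\theta(\tau,e+y)\longrightarrow\chi(y')\,\theta(\tau'',z_1+y'')
\end{equation}
for some vector $z_1$ and some nowhere vanishing function $\chi$. Let $D$ be the component of the normalization of $C_0$ containing $p_0$. As $(C_0,p_0)$ is stable and singular, $D$ has genus $h\le g-1$. The values of $\omega''$ on tangent vectors of $D$ span an $h$-dimensional subspace $\Lambda\subseteq\C^{g-r}$, which contains $U''(0)$.

Take points $x_1,\dots,x_{g-1}$ in a fixed coordinate disc around $p_t$, and put $y=\sum_j\int_{p_t}^{x_j}\omega$. Then $e+y$ represents the effective divisor $\sum x_j$, so the left side of \eqref{limit} is zero. Since $g-1\ge h$, the resulting vectors $y''$ at $t=0$ fill a nonempty open subset of $\Lambda$. Thus $\theta(\tau'',z_1+\cdot)$ vanishes identically on $\Lambda$. By \eqref{limit} we get $t^{-\mu}\theta(\tau,e+xU)\to0$ locally uniformly in $x$. Hence $s_w=o(|t|^\mu)$, and \eqref{goal} holds again.
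\end{proof}

Combining the two propositions we obtain the following.

\begin{Corollary}\label{weights}
For every $g\ge2$ and every $w$, the locus $V_w$ is contained in an affine open subset of $\M_{g,1}$.
\end{Corollary}

For $g\ge3$ more than $g$ weights occur. To treat several of them together we need a second unit, which allows us to change the class of $s_w$. In case (1) below we use monomial bases of quadratic differentials, as in St\"ohr's work \cite{Stohr}, and take their determinant in the spirit of \cite{CH}.

\begin{Lemma}\label{psi}
Let $g\le6$. The locus $\M^G$ carries a cuspidal unit of class $\psi$ in each of the following cases:
\begin{enumerate}
\item the sums $\ell_i+\ell_j$ take $3g-3$ distinct values;
\item $G=H_g$;
\item $G=(1,2,3,5,7)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $(C,p)\in\M^G$, choose a local coordinate $z$ at $p$ and a basis of differentials
\[
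\eta_i=(c_iz^{\ell_i-1}+\text{higher terms})\,dz,\qquad c_i\ne0.
\]
Put $\eta=\eta_1\wedge\dots\wedge\eta_g$. Along an arc leaving $\M^G$ we saturate the filtration by vanishing order, and so take the $\eta_i$ to be a frame of the Hodge bundle over the whole disc. Then the $c_i$ are holomorphic. If $C_0$ is smooth, some $c_i$ vanishes at $t=0$, because the gap sequence changes.

(1) Choose $3g-3$ products $\eta_i\eta_j$ with distinct vanishing orders, and let $m_i$ be the total number of times that $\eta_i$ occurs as a factor. We have $m_i\le g+1<13$. These products form a basis of $H^0(2K_C)$. Their wedge product is unchanged when a differential of higher order is added to some $\eta_i$, since the basis then changes by a unipotent matrix.

By Mumford's formula (\cite{Mum77}, Theorem 5.10), the determinant of the bundle of quadratic differentials on $\Mb_g$ is $13\lambda-\delta$. So the wedge product can be written as $d\cdot\eta^{13}$ with $d\ne0$. Along an arc $d$ is holomorphic, and it vanishes at $t=0$ if $C_0$ is singular. The expression
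\[
d\cdot\prod_i\big(c_i\,dz^{\ell_i}\big)^{13-m_i}
\]
is independent of $z$ and of the $\eta_i$, and it is a cuspidal unit of class $\psi$.

In the other two cases it is enough to find a section $f$ of some $k\lambda$, with $k>0$, which has no zero on $\M^G$, is regular along every arc, and vanishes at $t=0$ when $C_0$ is singular. Indeed, $f\cdot\big(\eta^{-1}\prod_ic_i\,dz^{\ell_i}\big)^k$ is then a cuspidal unit of class $\psi$.

(2) On the closure of the hyperelliptic locus, $\lambda$ is a combination of all the boundary divisors with positive coefficients (\cite{CH}, Proposition 4.7). This provides $f$.

(3) The closure of the trigonal locus in $\Mb_5$ has class $8\lambda-\delta_0-4\delta_1-6\delta_2$ (see \cite{HM}). So it suffices to check that a curve $(C,p)\in\M^G$, which is not hyperelliptic, is not trigonal either.

Suppose that $A$ is a $g^1_3$ on $C$. The complete pencil $|4p|$ has no base point, so $h^0(4p-A)=0$, and the base point free pencil trick gives $h^0(A+4p)\ge4$. By Riemann--Roch, $K_C\sim A+4p+r$ for some point $r$. The pencil $|K_C-4p|=|A|+r$ has vanishing orders $0,2$ at $p$. Hence $r\ne p$ and $A\sim2p+a$ with $a\ne p$.

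Again by Riemann--Roch, the degree $2$ class $K_C-2A\sim2p+r-a$ is effective. So either $r=a$, or $|2p+r|$ has a member other than $2p+r$. In both cases $h^0(K_C-A-2p)=h^0(2p+r)=2$. Thus in each of $H^0(A)$ and $H^0(K_C-A)$ the sections vanishing doubly at $p$ form a hyperplane. The multiplication map
\[
H^0(A)\otimes H^0(K_C-A)\to H^0(K_C)
\]
is onto, since its source has dimension $6$ and its kernel $H^0(K_C-2A)$ has dimension $1$. It follows that $H^0(K_C-2p)$ has codimension at most $1$ in $H^0(K_C)$. This is impossible, because $2$ is a gap.
\end{proof}

It remains to see that the loci which we want to put together stay away from each other.

\begin{Lemma}\label{special}
\begin{enumerate}
\item A sequence with $\ell_g=2g-1$ does not specialize to $H_g$, nor to a sequence for which $h^0((g-1)p)$ has the opposite parity.
\item The sequence $(1,2,3,5,7)$ does not specialize to $(1,2,4,5,7)$.
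\item Neither $(1,2,4,5,8)$ nor $(1,2,3,6,7)$ specializes to $H_5$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The condition $\ell_g=2g-1$ means that $K_C\sim(2g-2)p$. On this closed locus the parity of the theta characteristic $(g-1)p$ is locally constant, and the hyperelliptic curves form a connected component \cite{KZ}.

For the other statements, suppose that a family $(C_t,p_t)$ of smooth pointed curves over a disc realizes the specialization. Let $z$ be a coordinate along $p_t$. Whenever $h^0(kp_t)$ is constant, every function in $H^0(kp_0)$ extends to the family. Below, the coefficients $a,b,c,d$ are holomorphic in $t$, and dots stand for higher powers of $z$.

(2) Here $h^0(4p_t)=2$ and $h^0(8p_t)=4$ for all $t$. So there are functions
\[
f=az^{-4}+z^{-3}+\cdots,\qquad u=z^{-8}+d\,z^{-7}+\cdots
\]
with $a(0)=0$. For $t\ne0$ we have $a\ne0$, since $3$ is a gap. Then $f^2-a^2u=a(2-ad)z^{-7}+\cdots$ has a pole of order $7$ for small $t\ne0$, a contradiction.

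(3) We have $h^0(10p_t)=6$ for all $t$, and there is a function $u=z^{-10}+\cdots$.

For the sequence $(1,2,4,5,8)$, the numbers $h^0(3p_t)$ and $h^0(7p_t)$ are constant. We get functions
\[
f=az^{-3}+z^{-2}+\cdots,\qquad h=cz^{-7}+z^{-6}+\cdots
\]
with $a(0)=c(0)=0$. For $t\ne0$ the number $\rho=\max(|a|,|c|)$ is positive. Substitute $z=\rho/\zeta$. Along a suitable sequence $t\to0$ we have, locally uniformly for $\zeta\in\C^*$,
\[
\rho^2f\to F=\zeta^2+\alpha\zeta^3,\qquad
\rho^6h\to H=\zeta^6+\gamma\zeta^7,\qquad
\rho^{10}u\to\zeta^{10},
\]
with $(\alpha,\gamma)\ne(0,0)$. The seven elements $1,f,f^2,h,fh,u,f^3$ of $H^0(10p_t)$ are linearly dependent, hence so are their rescaled limits. The first six limits vanish at $\zeta=0$ to the orders $0,2,\dots,10$. It follows that
\[
F^3\equiv H+3\alpha^2FH\pmod{\zeta^{10}}.
\]
The coefficients of $\zeta^7$ and $\zeta^9$ give $\gamma=3\alpha$ and $\alpha^3=3\alpha^2(\alpha+\gamma)$. So $\alpha=\gamma=0$, a contradiction.

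For the sequence $(1,2,3,6,7)$, the number $h^0(5p_t)=3$ is constant. We get functions
\[
h=cz^{-5}+z^{-4}+\cdots,\qquad f=bz^{-5}+az^{-3}+z^{-2}+\cdots
\]
with $a,b,c$ vanishing at $0$; the term $z^{-4}$ has been removed from $f$ by means of $h$. Rescaling with $\rho=\max(|a|,|b|^{1/3},|c|)$ gives
\[
F=\zeta^2+\alpha\zeta^3+\beta\zeta^5,\qquad H=\zeta^4+\gamma\zeta^5,\qquad(\alpha,\beta,\gamma)\ne(0,0,0).
\]
From the seven functions $1,f,h,fh,h^2,u,f^2$ we obtain as before
\[
F^2\equiv H+\alpha^2FH+\sigma H^2\pmod{\zeta^{10}}
\]
for some constant $\sigma$. The coefficients of $\zeta^5,\zeta^7,\zeta^8$ give in turn $\gamma=2\alpha$, $\beta=\frac32\alpha^3$ and $\sigma=\alpha^4$. The coefficient of $\zeta^9$ gives $0=\alpha^2\beta+2\gamma\sigma=\frac{11}2\alpha^5$. So $\alpha=\beta=\gamma=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The forgetful morphism $\M_{g,n}\to\M_{g,1}$ is affine, so it is enough to construct the coverings for $n=1$. We use the following observation. Suppose that $G_1,\dots,G_k$ do not specialize to one another and that each $\M^{G_i}$ carries a cuspidal unit of the same class $N$. Then $\bigcup\M^{G_i}$ is locally closed, each $\M^{G_i}$ is open and closed in it, and suitable powers of the units together form a cuspidal unit of class $N$ on the union.

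For $g=2$ we have $\M_{2,1}=V_0\cup V_1$, and Corollary \ref{weights} applies.

For $3\le g\le6$, let $Z_g$ be the union of $\M^{H_g}$ and of the loci $\M^G$ for the sequences of length $g$ in the following table.
\[
\begin{array}{l|l}
G&\text{values of }\ell_i+\ell_j\\ \hline
(1,2,5)&2,3,4,6,7,10\\ \hline
(1,2,3,7)&2,\dots,6,\ 8,9,10,14\\
(1,2,4,7)&2,\dots,6,\ 8,9,11,14\\ \hline
(1,2,3,4,9)&2,\dots,8,\ 10,11,12,13,18\\
(1,2,3,5,9)&2,\dots,8,\ 10,11,12,14,18\\
(1,2,3,6,7)&2,\dots,10,\ 12,13,14\\
(1,2,4,5,8)&2,\dots,10,\ 12,13,16\\ \hline
(1,2,3,6,7,11)&2,\dots,10,\ 12,13,14,17,18,22\\
(1,2,4,5,8,11)&2,\dots,10,\ 12,13,15,16,19,22
\end{array}
\]
Each row has $3g-3$ values, so by Lemma \ref{psi} all these loci carry cuspidal units of class $\psi$. None of the sequences in the table specializes to $H_g$, by Lemma \ref{special}(1) and (3). Since gaps cannot decrease, the only other candidates for a specialization among them are
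\[
(1,2,3,7)\text{ to }(1,2,4,7)\qquad\text{and}\qquad(1,2,3,4,9)\text{ to }(1,2,3,5,9).
\]
In both, $h^0((g-1)p)$ would jump from $1$ to $2$, against Lemma \ref{special}(1). By the observation and Proposition \ref{criterion}, the locus $Z_g$ is contained in an affine open subset of $\M_{g,1}$.

In genus $5$ we need one more piece,
\[
Z'=\M^{(1,2,3,4,8)}\cup\M^{(1,2,3,5,7)}\cup\M^{(1,2,4,5,7)}.
\]
By Lemma \ref{special}(2), and since gaps cannot decrease, these three sequences do not specialize to one another. Each $\M^G$ is closed in the corresponding $V_w$. Hence Proposition \ref{theta} gives cuspidal units of class $P+8\psi$ on the first two loci and of class $P+9\psi$ on the third. The sums for $(1,2,3,4,8)$ take the twelve values $2,\dots,12,16$, so by Lemma \ref{psi}(1) and (3) the first two loci also carry cuspidal units of class $\psi$. Multiplying, we obtain the class $P+9\psi$ on all three. Thus $Z'$ too is contained in an affine open subset.

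By Remark \ref{list},
\begin{align*}
\M_{3,1}&=V_0\cup V_1\cup Z_3,\\
\M_{4,1}&=V_0\cup V_1\cup V_2\cup Z_4,\\
\M_{5,1}&=V_0\cup V_1\cup V_2\cup Z'\cup Z_5,\\
\M_{6,1}&=V_0\cup\dots\cup V_6\cup V_8\cup Z_6.
\end{align*}
With Corollary \ref{weights} this yields coverings by $3$, $4$, $5$ and $9$ affine open subsets, respectively.

Finally we recall why $g$ cannot be lowered (compare \cite{Loo}). If $\M_{g,n}$ is the union of $m$ affine open subsets, then so is the smooth finite cover defined by a torsion free subgroup of finite index of the mapping class group. By the Andreotti--Frankel theorem and the Mayer--Vietoris spectral sequence, the cohomology of this cover with local coefficients vanishes above degree $(3g-3+n)+(m-1)$. The cover is aspherical, so Harer's theorem gives $4g-4+n\le3g-4+n+m$, that is, $m\ge g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

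\bibitem{AM} E. Arbarello and G. Mondello, \emph{Two remarks on the Weierstrass flag}, arXiv:1204.6669.

\bibitem{BV} Ch. Birkenhake and P. Vanhaecke, \emph{The vanishing of the theta function in the KP direction: a geometric approach}, Compositio Math. 135 (2003), 323--330.

\bibitem{CY} D. Chen and F. Yu, \emph{Gorenstein singularities with $\mathbb{G}_m$-action and moduli spaces of holomorphic differentials}, arXiv:2507.09078.

\bibitem{CH} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 455--475.

\bibitem{FL} C. Fontanari and E. Looijenga, \emph{A perfect stratification of $\mathcal{M}_g$ for $g\le5$}, arXiv:0708.3424.

\bibitem{FP} C. Fontanari and S. Pascolutti, \emph{An affine open covering of $\mathcal{M}_g$ for $g\le5$}, arXiv:1103.2646.

\bibitem{Harer} J. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

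\bibitem{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--88.

\bibitem{Igusa} J. Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem{Loo} E. Looijenga, \emph{$\mathcal{M}_g$ is a union of $g-1$ affine open subsets}, arXiv:math/9804078.

\bibitem{Mum77} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977), 39--110.

\bibitem{Namikawa} Y. Namikawa, \emph{On the canonical holomorphic map from the moduli space of stable curves to the Igusa monoidal transform}, Nagoya Math. J. 52 (1973), 197--259.

\bibitem{RV} M. Roth and R. Vakil, \emph{The affine stratification number and the moduli space of curves}, arXiv:math/0406384.

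\bibitem{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985), 5--65.

\bibitem{Stohr} K.-O. St\"ohr, \emph{On the moduli spaces of Gorenstein curves with symmetric Weierstrass semigroups}, J. Reine Angew. Math. 441 (1993), 189--213.

\end{thebibliography}

\end{document}
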